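\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal M}
\newcommand{\UU}{\mathbb U}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathcal K_\mu}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cdim}{cdim}

\title[Szemer\'edi--Trotter fails without groups]{Szemer\'edi--Trotter fails in a strongly minimal set without groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a strongly minimal structure that interprets no infinite group and yet, for every $d\geq 2$, defines a $K_{d,s}$-free graph attaining the K\H{o}v\'ari--S\'os--Tur\'an bound. Its Elekes--Szab\'o exponents accumulate at $2$. We also prove an Elekes--Szab\'o theorem, with no stability assumption, for ordered or distal structures of bounded VC-density.
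\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We write $A\subseteq_n X$ when $A$ is a subset of $X$ with at most $n$ elements. For a relation $E\subseteq X_1\times\dots\times X_k$ put
\[ z_E(n)=\max\{|E\cap (A_1\times\dots\times A_k)| : A_i\subseteq_n X_i\}. \]
A graph $E\subseteq Y\times X$ is \emph{$K_{d,s}$-free} if any $d$ distinct elements of $Y$ have fewer than $s$ common neighbours. In that case $z_E(n)=O(n^{2-1/d})$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. Definability and interpretability allow parameters.

\begin{defn}
Let $F\subseteq X\times Y\times Z$.
\begin{enumerate}
\item $F$ is \emph{fiber-algebraic} if there is $k$ such that any choice of two coordinates extends to at most $k$ triples of $F$. It is \emph{Latin} if one can take $k=1$.
\item $F$ \emph{has a power saving} if $z_F(n)=O(n^{2-\varepsilon})$ for some $\varepsilon>0$.
\end{enumerate}
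\end{defn}

Chernikov and Starchenko \cite{CS} proved that a fiber-algebraic ternary relation on strongly minimal sets has a power saving unless it comes from a group, provided the structure is interpretable in a distal one. Distality enters their proof at a single point. It gives a bound of Szemer\'edi--Trotter type, $z_E(n)=O(n^{3/2-\varepsilon})$, for $K_{2,s}$-free definable graphs. This bound is false in algebraically closed fields of positive characteristic, and it is natural to hope that such fields are the only obstruction. Our main result shows that they are not.

\begin{thm}[Main Theorem]\label{thm:main}
There is a strongly minimal structure $\CM$, whose theory interprets no infinite group, with the following properties.
\begin{enumerate}[(a)]
\item For every $d\geq2$ there are $l,s\in\mathbb N$, $c>0$ and a definable $K_{d,s}$-free graph $E_d\subseteq M^l\times M^d$ such that
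\[ z_{E_d}(n)\geq c\,n^{2-1/d}\quad\text{for all large } n. \]
\item For every $\varepsilon>0$ there is a definable fiber-algebraic $F\subseteq M^3$ of Morley rank $2$ such that $z_F(n)\geq n^{2-\varepsilon}$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{rem}
The graph $E_2$ is the incidence relation of a family of plane curves with boundedly many points in each pairwise intersection. Up to a constant it has as many incidences as a finite projective plane. So the cutting hypothesis in \cite[Theorem 2.17(4)]{CS} cannot be replaced by the absence of infinite fields, or even of infinite groups. In particular $\CM$ is not interpretable in any distal structure.
\end{rem}

\begin{rem}
Several results suggest that counting can see Zilber's trichotomy. Unimodular strongly minimal sets are locally modular \cite{H92}. In an $o$-minimal structure, definable $K_{s,s}$-free graphs have linearly many edges unless an infinite field is definable \cite{BCSTT}. Inside fields, Hrushovski \cite{H13} proposed that extremal incidence configurations come from pseudofinite subfields. His counterexamples to Zilber's conjecture \cite{H93} do not disturb this picture, since their basic relation holds of at most $n$ tuples on any $n$ points. (See \cite{CS26} for the combinatorics of one-based and related structures.) After naming constants, our $\CM$ has a flat geometry, as Hrushovski's examples do, but it has the incidence counts of $\overline{\FF}_p$.
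\end{rem}

\begin{rem}\label{rem:open}
Over $\mathbb C$, the exponent $11/6$ works for every algebraic surface that is neither cylindrical nor related to a group \cite{RSZ}. By (b), no uniform exponent exists in $\CM$. We do \emph{not} obtain a single fiber-algebraic relation without a power saving. By Theorem \ref{thm:embed}, for that it would suffice to find triple systems with $n^{2-o(1)}$ triples on $n$ points whose disjoint union has bounded multiplicity (Definition \ref{def:bm}). We leave this open.
\end{rem}

Our second result concerns the other hypothesis of \cite{CS}, strong minimality.

\begin{defn}
\begin{enumerate}
\item A definable set $X$ has \emph{bounded VC-density} if there is $D$ such that every formula $\varphi(x;c)$, with $x$ ranging over $X$, has $O_\varphi(m^D)$ types over any set of $m$ parameters.
\item $F\subseteq X\times Y\times Z$ \emph{contains the table} of an abelian group $G$ if there are injections $\alpha,\beta,\gamma$ of $G$ into $X,Y,Z$ with $(\alpha(g-h),\beta(g),\gamma(h))\in F$ for all $g,h\in G$.
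\end{enumerate}
\end{defn}

\begin{thm}\label{thm:second}
Let $X,Y,Z$ be definable sets of bounded VC-density in a structure $\mathcal N$. Assume that $\mathcal N$ is distal, or that $X$ carries a definable linear order. Let $F\subseteq X\times Y\times Z$ be definable and Latin. Then exactly one of the following holds.
\begin{enumerate}[(a)]
\item $F$ has a power saving.
\item In an elementary extension of $\mathcal N$, the relation $F$ contains the table of an infinite abelian group.
\end{enumerate}
\end{thm}

\begin{rem}
By \cite{ADHMS}, the theorem applies to definable sets of any dimension in weakly $o$-minimal theories, in Presburger arithmetic and in $\mathbb Q_p$. There every fiber-algebraic definable relation is a finite union of Latin ones (use the order, or Skolem functions), so the conclusion holds for these as well. The closest earlier results are \cite{ES,BB} over $\mathbb C$, and \cite{CPS} for stable structures with distal expansions and for one-dimensional $o$-minimal sets. Those theorems identify a group more precisely, but in higher dimension they require the finite sets to be in general position. Theorem \ref{thm:second} does not contain the theorem of \cite{CS}, which allows any distal expansion.
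\end{rem}

Theorem \ref{thm:main} rests on two constructions. In Section \ref{sec:dense} we build extremal graphs in which every ``rigid'' extension has boundedly many realizations. We use random polynomials, as in Bukh \cite{Bukh}, and assign a very large rank to each hypersurface. In Section \ref{sec:reduce} the Main Theorem is reduced to embedding such graphs in a strongly minimal set, which is done in Section \ref{sec:embed}. The amalgamation and flatness arguments there adapt those of \cite{H93}. The difference is that we allow finite sets of very negative predimension, all of them inside one countable model. Section \ref{sec:second}, which is independent of the others, proves Theorem \ref{thm:second}.

\section{Dense hypergraphs of bounded multiplicity}\label{sec:dense}

\subsection{Predimension}

\begin{ass}
In Sections \ref{sec:dense}--\ref{sec:embed}, $L=\{R_i:i\in\mathbb N\}$ is a relational language, and in every $L$-structure each $R_i$ holds only of tuples with distinct entries.
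\end{ass}

An \emph{edge} is a symbol $R_i$ together with a tuple satisfying it. For subsets $A,B$ of a structure, with $B$ finite, let
\[ \delta(B/A)=|B\setminus A|-\#\{\text{edges inside $A\cup B$ that meet $B\setminus A$}\}\in\mathbb Z\cup\{-\infty\}. \]
We use the following two properties constantly:
\begin{align}
\delta(B\cup B'/A)&=\delta(B/A)+\delta(B'/A\cup B),\label{eq:add}\\
\delta(B/A')&\leq\delta(B/A)\quad\text{if }A\subseteq A'\text{ and }B\setminus A=B\setminus A'.\label{eq:mono}
\end{align}

\begin{defn}\label{def:bm}
\begin{enumerate}
\item A \emph{primitive pair} $(A,B)$ is a finite structure on $A\sqcup B$, with $B\neq\emptyset$, such that no edge lies inside $A$, every element of $A$ lies in an edge, $\delta(B/A)=0$, and $\delta(B'/A)>0$ whenever $\emptyset\neq B'\subsetneq B$. Its \emph{size} is the maximum of $|A|+|B|$ and the indices of the symbols it uses.
\item Suppose that $A$ is identified, by an injection, with a subset of a structure $N$. A \emph{copy of $B$ over $A$} is an injection $B\to N\setminus A$ which, together with the identity on $A$, sends edges to edges. We use the same word for its image.
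\item $N$ has \emph{bounded multiplicity} if for each primitive pair $(A,B)$ there is a bound, independent of the injection $A\to N$, on the number of pairwise disjoint copies of $B$ over $A$.
\end{enumerate}
\end{defn}

The set $A$ may be empty. Up to isomorphism there are finitely many primitive pairs of each size.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item A primitive pair is a connected hypergraph in which every element lies in an edge.
\item Let $C$ be a copy of $B$ over $A$, where $(A,B)$ is primitive. If $P\supseteq A$ meets $C$ but does not contain it, then $\delta(C/P)<0$.
\item If $C$ is finite, nonempty, disjoint from $P$, and $\delta(C/P)\leq0$, then $C$ contains a copy of a primitive pair over a finite subset of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $B$ were the disjoint union of nonempty sets $B',B''$ with no edge meeting both, then $\delta(B/A)=\delta(B'/A)+\delta(B''/A)>0$. There are $|B|\geq 1$ edges, and each element of $A$ is in one of them.

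(2) By \eqref{eq:add}, $\delta(B/A\cup B')=-\delta(B'/A)<0$ for $\emptyset\ne B'\subsetneq B$. Now use \eqref{eq:mono}.

(3) Take a minimal nonempty $B\subseteq C$ with $\delta(B/P)\leq0$. Keep exactly $|B|$ of the edges counted in $\delta(B/P)$, and let $A$ be the set of elements of $P$ in these edges.
\end{proof}

\subsection{Random structures}

Below, ``with high probability'' means with probability tending to $1$ as $q\to\infty$, where $q$ ranges over an infinite set of integers.

\begin{lem}\label{lem:choose}
Let $H_q$ be random finite structures. Assume that for every primitive pair $(A,B)$ there is $t$, with $t=1$ if $A=\emptyset$, such that with high probability $H_q$ does not contain $t$ disjoint copies of $B$ over any image of $A$. Then one can choose outcomes $H_q$, for all large $q$, whose disjoint union has bounded multiplicity. They can be chosen to have any further property that holds with high probability.
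\end{lem}

\begin{proof}
Enumerate the primitive pairs. Choose $H_q$ with the further property and satisfying the conclusion for the first $k(q)$ pairs, where $k(q)\to\infty$ slowly. For a given pair, the conclusion fails in finitely many $H_q$, each of them finite. If $A\neq\emptyset$, all copies over one image of $A$ lie in the same $H_q$, by connectedness. If $A=\emptyset$, all copies lie in the finitely many exceptional $H_q$.
\end{proof}

The first example is the familiar link between sparse random graphs and predimensions, compare \cite{BS}.

\begin{prop}\label{prop:triples}
For every $0<\varepsilon<1$ there is a countable structure of bounded multiplicity with a single ternary relation $R$ such that $z_R(n)\geq n^{2-\varepsilon}$ for all large $n$.
\end{prop}

\begin{proof}
Take three disjoint sets of size $q$, and make each triple in their product an edge independently with probability $q^{-1-\varepsilon/2}$. With high probability there are at least $q^{2-\varepsilon}$ edges. A primitive pair has $|B|$ edges, so the expected number of ways to place $A$ and $t$ disjoint copies of $B$ over it is $O(q^{|A|-\varepsilon t|B|/2})$. Apply Lemma \ref{lem:choose} with the least $t>2|A|/\varepsilon$.
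\end{proof}

\subsection{Points and random hypersurfaces}

To lose nothing in the exponent we need algebra. We use the following consequence of the Lang--Weil estimates.

\begin{fact}[{\cite[Lemma 2.7]{BC}}]\label{fact:LW}
For all $d,D$ there is $s\geq 1$ such that, for large $q$, any $d$ polynomials of degree at most $D$ in $\FF_q[x_1,\dots,x_d]$ have either at most $s$ or at least $q/2$ common zeros in $\FF_q^d$.
\end{fact}

\begin{prop}\label{prop:surfaces}
For every $d\geq2$ there are $l\in\mathbb N$, $c>0$ and a countable structure $H$ of bounded multiplicity with a single relation $R\subseteq H^l\times H^d$ which, as a bipartite graph, satisfies $z_R(n)\geq cn^{2-1/d}$ for all large $n$.
\end{prop}

\begin{proof}
Put
\[ \gamma=\frac1{2d+2},\qquad D+1=\frac{d+1}{\gamma},\qquad l=\frac{D+1}{\gamma}, \]
and let $s$ be given by Fact \ref{fact:LW}. For a prime $q$, choose $q^d$ polynomials $f_i\in\FF_q[x_1,\dots,x_d]$ of degree at most $D$, uniformly and independently. The values of $f_i$ at any $D+1$ distinct points are uniform and independent, because a product of $D$ affine forms can vanish at all but any prescribed one of these points.

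By Chebyshev's inequality, with high probability there are at least $q^{2d-1}/2$ pairs $(i,p)$ with $p\in\FF_q^d$ and $f_i(p)=0$. Next, fix $d$ of the polynomials. The expected number of $(D+1)$-tuples of distinct common zeros is at most $1$. So they have $q/2$ or more common zeros with probability $O(q^{-D-1})$. As $D+1>d^2$, with high probability
\begin{equation}\label{eq:K}
\text{any $d$ of the $f_i$, with distinct indices, have at most $s$ common zeros.}
\end{equation}

Define $H_q$ as follows. For each index $i$ take a \emph{surface block} $\bar y_i$ of $l$ elements, and for each $p\in\FF_q^d$ a \emph{point block} $\bar x_p$ of $d$ elements, all blocks being disjoint. Let $R(\bar y_i,\bar x_p)$ hold when $f_i(p)=0$, and let $R$ hold of no other tuples. By Bertrand's postulate it remains only to check the hypothesis of Lemma \ref{lem:choose}.

Fix a primitive pair $(A,B)$. We may assume that some outcome $H_q$ contains two disjoint copies of $B$ over an image of $A$, or one copy if $A=\emptyset$. Then the edges divide $A\cup B$ into blocks. No block meets both $A$ and $B$: one element of a block of $H_q$ determines the others, so the two copies would intersect. Call the blocks in $A$ \emph{old} and those in $B$ \emph{new}. The pair is now a bipartite graph of points and surfaces, and copies are graph embeddings.

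If $B$ is a single point, it has $d$ old neighbours, and under \eqref{eq:K} it has at most $s$ copies. If $B$ is a single surface, it has degree $l$. If $B$ has at least two blocks, then Lemma \ref{lem:basic}(2) shows that new points have degree greater than $d$ and new surfaces have degree greater than $l$. In that case there is a new surface, since $\delta(B/A)=0$. So we may assume that there are $j\geq1$ new surfaces, each of degree at least $l$, and that each new point has degree at least $d+1$.

Order the surfaces, putting the old ones first. Say that a neighbour $p$ of a new surface $\sigma$ is \emph{pinned} for $\sigma$ if $p$ is old or has at least $d$ neighbours preceding $\sigma$. Call $\sigma$ \emph{constrained} if it has at least $D+1$ pinned neighbours.

\begin{claim}
For some ordering, at least $\gamma j$ new surfaces are constrained.
\end{claim}

\begin{proof}
Order the new surfaces at random. Each neighbour of $\sigma$ is pinned with probability at least $1/(d+1)=2\gamma$. The proportion of pinned neighbours lies in $[0,1]$ and has mean at least $2\gamma$, so it is at least $\gamma$ with probability at least $\gamma$. In this event $\sigma$ has at least $\gamma l=D+1$ pinned neighbours. Sum over $\sigma$.
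\end{proof}

Fix such an ordering. For each constrained surface designate $D+1$ pinned neighbours, and for each new one among them designate $d$ preceding surfaces adjacent to it.

Let $t=d|A|+1$. Assign points of $\FF_q^d$ to the old points, and distinct indices to the old surfaces and to the new surfaces of $t$ copies. There are at most $q^{d|A|+djt}$ such assignments. For one of them, expose the polynomials of the old surfaces, and then those of each copy in the chosen order.

When a constrained surface $\sigma$ is reached, each of its designated neighbours already has a list of at most $s$ candidate positions. For an old point this is its assigned position. For a new point it is the common zero set of its $d$ designated surfaces; we use the empty list if that set has more than $s$ elements. Conditionally on what has been exposed, the polynomial of $\sigma$ vanishes at $D+1$ distinct points, one from each list, with probability at most $(s/q)^{D+1}$.

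If \eqref{eq:K} holds and the assignment extends to $t$ disjoint copies, then this happens at every constrained surface. Hence the probability that \eqref{eq:K} holds and $t$ disjoint copies exist is
\[ O\bigl(q^{d|A|+djt-(D+1)\gamma jt}\bigr)=O\bigl(q^{d|A|-jt}\bigr)=O(q^{-1}). \]
Since $t=1$ when $A=\emptyset$, Lemma \ref{lem:choose} applies.
\end{proof}

\section{Reducing the Main Theorem to an embedding theorem}\label{sec:reduce}

\begin{thm}\label{thm:embed}
Every countably infinite $L$-structure $H$ of bounded multiplicity is a substructure of a strongly minimal $L$-structure $\CM$ such that, in every elementary extension of $\CM$:
\begin{enumerate}
\item no infinite group is interpretable;
\item $\delta(B/A)>0$ whenever $A$ is algebraically closed and $B$ is a finite set not contained in $A$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:embed}]
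Let $H$ be the disjoint union of the structures of Proposition \ref{prop:surfaces}, for all $d\geq 2$, and of Proposition \ref{prop:triples}, for $\varepsilon=1/2,1/3,\dots$, each with its own symbol. Since primitive pairs are connected, $H$ has bounded multiplicity. Let $\CM\supseteq H$ be given by Theorem \ref{thm:embed}. The lower bounds in (a) and (b) already hold in $H$. We check the remaining assertions in a saturated elementary extension.

Let $E_d\subseteq M^l\times M^d$ be the relation from Proposition \ref{prop:surfaces}. Let $\bar x$ be a common neighbour of distinct $\bar y_1,\dots,\bar y_d$, and put $A=\acl(\bar y_1,\dots,\bar y_d)$. If $\bar x$ were not contained in $A$, then $\delta(\bar x/A)\leq d-d=0$, contrary to (2). So every common neighbour is algebraic over the $\bar y_i$. By compactness $E_d$ is $K_{d,s}$-free for some $s$.

Let $F$ be a relation from Proposition \ref{prop:triples}. By (2), each entry of a triple in $F$ is algebraic over the other two. Thus $F$ is fiber-algebraic and has Morley rank at most $2$. Its rank is exactly $2$, since a subset of $M^3$ of rank at most $1$ has $O(n)$ points in any $n\times n\times n$ grid.
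\end{proof}

\section{The embedding theorem}\label{sec:embed}

For a function $\mu\colon\mathbb N\to\mathbb N$, let $\KK$ be the class of structures in which each primitive pair $(A,B)$ of size $k$ has at most $\mu(k)$ pairwise disjoint copies over any image of $A$. This is a universal class.

\begin{ass}
In this section $H$ is as in Theorem \ref{thm:embed}, and $\mu$ is fixed so that $H\in\KK$ and $\mu(k)\geq k$ for all $k$.
\end{ass}

\subsection{Amalgamation}

For $P\subseteq N$, write $P\leq N$ if $\delta(B/P)\geq0$ for all finite $B\subseteq N$. This relation is transitive: if $P\leq Q\leq N$, then $\delta(B/P)\geq\delta(B\cap Q/P)+\delta(B/Q)\geq0$. If $P,Q\leq N$, then $P\cap Q\leq Q$ by \eqref{eq:mono}, and so $P\cap Q\leq N$.

Given a primitive pair $(A,B)$ with $A\subseteq N$, let $N\oplus B$ be obtained by adding to $N$ the set $B$ and the edges of the pair. Then $N\leq N\oplus B$.

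\begin{lem}\label{lem:violation}
Let $N\in\KK$. Suppose that a primitive pair $(A',B')$ of size $k$ has $\mu(k)+1$ disjoint copies over $A'\subseteq N\oplus B$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $A'=A$, and one of the copies is an isomorphism of $(A',B')$ onto $(A,B)$.
\item $A'$ meets $B$, and every copy meets $A\cup B$.
\end{enumerate}
In both cases $k$ is at most the size of $(A,B)$.
\end{lem}

\begin{proof}
Suppose $A'\subseteq N$. As $N\in\KK$, some copy $C$ meets $B$. Since $N\leq N\oplus B$, Lemma \ref{lem:basic}(2) gives $C\subseteq B$. Then $\delta(C/N)\leq0$, so $C=B$ by primitivity. Exactly $|B|$ edges meet $B$, and the copy uses all of them. This gives (i).

Suppose that $A'$ meets $B$. Each copy has an edge through a point of $A'\cap B$. That edge lies inside $A\cup B$ and meets the copy. This gives (ii), and disjointness yields $k\leq\mu(k)<|A|+|B|$.
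\end{proof}

\begin{lem}\label{lem:amalg}
Let $P\leq N\in\KK$, and let $(A,B)$ be a primitive pair with $A\subseteq P$. If $P\oplus B\in\KK$ and $N\oplus B\notin\KK$, then $P\oplus B$ is isomorphic over $P$ to a substructure of $N$.
\end{lem}

\begin{proof}
Put $Q=P\oplus B$, and note that $Q\leq N\oplus B$. Take $(A',B')$ and $\mu(k)+1$ copies as in Lemma \ref{lem:violation}.

In case (i), the copies other than $B$ lie in $N$. As $Q\in\KK$, one of them, say $C$, is not contained in $P$. Since $\delta(C/P)\geq0$, it is disjoint from $P$ by Lemma \ref{lem:basic}(2), and it has no edges over $P$ besides those of the copy. Then $P\cup C$ is the required substructure.

We show that case (ii) is impossible. Put $D=A'\setminus Q$. Every copy meets $Q$, so each copy $C\not\subseteq Q$ satisfies $\delta(C/Q\cup D)\leq-1$. If $D=\emptyset$, this forces all copies into $Q$, contradicting $Q\in\KK$. If $D\neq\emptyset$, each copy contained in $Q$ has an edge that lies inside $Q\cup D$ and meets $D$, and different copies give different edges. Writing $U$ for the union of the copies, we obtain from \eqref{eq:add} and \eqref{eq:mono} that
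\[ \delta(D\cup U/Q)\leq|D|-\mu(k)-1<0. \]
This contradicts $Q\leq N\oplus B$.
\end{proof}

\subsection{The structure}

Call $N\in\KK$ \emph{closed} if $N\oplus B\notin\KK$ for every primitive pair $(A,B)$ and every injection $A\to N$. By the last sentence of Lemma \ref{lem:violation}, for a fixed pair the condition $N\oplus B\notin\KK$ is first-order in the image of $A$. So the closed structures form an elementary class.

Build a countable chain in $\KK$ starting from $H$. At each stage consider a primitive pair $(A,B)$ and an injection of $A$ into the current structure $N$, and pass to $N\oplus B$ if it belongs to $\KK$. Arrange that every such task is considered infinitely often. A given task can succeed only finitely often, and once it fails it also fails in all larger structures. Hence the union $\CM$ of the chain is closed.

Let $\UU$ be a sufficiently saturated elementary extension of $\CM$. It is also closed. It suffices to verify Theorem \ref{thm:embed} in $\UU$.

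\begin{claim}\label{cl:pos}
If $A\subseteq\UU$ is algebraically closed and $B\not\subseteq A$ is finite, then $\delta(B/A)>0$. In particular $M\leq\UU$.
\end{claim}

\begin{proof}
Otherwise, by Lemma \ref{lem:basic}(3), $B\setminus A$ contains a copy $C$ of a primitive pair over a finite $A_0\subseteq A$. As $C$ is disjoint from $\acl(A_0)$, it has infinitely many pairwise disjoint conjugates over $A_0$, by Neumann's lemma. This contradicts $\UU\in\KK$.
\end{proof}

This proves clause (2) of Theorem \ref{thm:embed}.

\subsection{Strong minimality}

Call $P$ \emph{good} if $M\subseteq P\leq\UU$ and $P\setminus M$ is finite. For $X\setminus M$ finite, write $\delta(X/M)$ for $\delta(X\setminus M/M)$. These values are non-negative integers, so we can minimize $\delta(P/M)$ over the sets $P\supseteq M\cup X$ with $P\setminus M$ finite. By \eqref{eq:add}, a minimizer is good. Thus
\begin{equation}\label{eq:good}
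X\text{ lies in a good set $P$ with }\delta(P/M)\leq\delta(X/M).
\end{equation}

Let $P\subsetneq P'$ be good. We call this a \emph{primitive step} if $P'=P\oplus B$ for a primitive pair, and a \emph{free step} if $P'=P\cup\{a\}$ and no edge of $P'$ contains $a$.

\begin{claim}\label{cl:steps}
Let $P$ be good.
\begin{enumerate}
\item If $\delta(B/P)=0$, then $P\cup B$ is good and $B\subseteq\acl(P)$.
\item If $a\notin\acl(P)$, then $P\subsetneq P\cup\{a\}$ is a free step.
\item Every good $Q\supseteq P$ is reached from $P$ by finitely many primitive and free steps.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Goodness follows from \eqref{eq:add}. With $B_0=B\cap\acl(P)$ we have
\[ \delta(B/\acl(P))\leq\delta(B/P\cup B_0)=-\delta(B_0/P)\leq0. \]
Apply Claim \ref{cl:pos}.

(2) By (1), $\delta(B/P)\geq1$ for every finite $B$ containing $a$. Hence $\delta(a/P)=1$, and $P\cup\{a\}\leq\UU$ by \eqref{eq:add}.

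(3) If some nonempty $B\subseteq Q\setminus P$ has $\delta(B/P)=0$, a minimal one gives a primitive step. Otherwise any $a\in Q\setminus P$ satisfies $\delta(a/P)=1$ and $P\cup\{a\}\leq Q$, so it gives a free step. Continue by induction on $|Q\setminus P|$.
\end{proof}

\begin{prop}\label{prop:sm}
The structure $\CM$ is strongly minimal. For good $P$, the $\acl$-dimension $\dim(P/M)$ equals $\delta(P/M)$.
\end{prop}

\begin{proof}
Let $f\colon P\to P'$ be an isomorphism between good sets that fixes $M$ pointwise. It extends along any free step: send the new element to any $a'\notin\acl(P')$ and use Claim \ref{cl:steps}(2).

It also extends along any primitive step $P\oplus B$. Indeed, transporting the pair by $f$ gives $P'\oplus B\in\KK$, while $\UU\oplus B\notin\KK$ because $\UU$ is closed. Lemma \ref{lem:amalg} supplies the extension, and its image is good by Claim \ref{cl:steps}(1).

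By \eqref{eq:good} and Claim \ref{cl:steps}(3), these isomorphisms form a back-and-forth system, so they are elementary. Therefore all elements giving a free step over $P$ have the same type over $P$. They include every element outside $\acl(P)$, so this is the unique non-algebraic $1$-type over $P$. Every finite set lies in a good set, and strong minimality follows.

Finally, a free step increases both $\dim$ and $\delta$ by $1$, and a primitive step changes neither.
\end{proof}

\subsection{Flatness}

We now name the elements of $M$ by constants.

\begin{fact}[{\cite[Lemma 14]{H93}}]
A saturated strongly minimal structure interprets no infinite group if its geometry is \emph{flat}. This means that all finite-dimensional algebraically closed sets $E_1,\dots,E_t$ satisfy
\[ \dim\Bigl(\bigcup_i E_i\Bigr)\leq\sum_{\emptyset\neq s\subseteq\{1,\dots,t\}}(-1)^{|s|+1}\dim E_s,\qquad\text{where }E_s=\bigcap_{i\in s}E_i. \]
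\end{fact}

Given such sets in $\UU$, choose a good $G$ containing a basis of every $E_s$. Put $G_i=G\cap E_i$ and $G_s=G\cap E_s$. Good sets are closed under intersection, so $G_s$ has a least good superset. This superset is finite over $G_s$ and invariant under automorphisms fixing $G_s$. It is therefore contained in $\acl(G_s)\cap G=G_s$. Thus $G_s$ is good, and $\dim E_s=\delta(G_s/M)$ by Proposition \ref{prop:sm}.

Using \eqref{eq:good} and Proposition \ref{prop:sm} again,
\[ \dim\Bigl(\bigcup_iE_i\Bigr)=\dim\Bigl(\bigcup_iG_i\Bigr)\leq\delta\Bigl(\bigcup_iG_i\Big/M\Bigr)\leq\sum_{s\neq\emptyset}(-1)^{|s|+1}\delta(G_s/M). \]
The last inequality is inclusion--exclusion. The sum counts each element of $\bigcup_iG_i\setminus M$ once, but subtracts only those edges that lie inside a single $G_i$. So the geometry is flat. This completes the proofs of Theorems \ref{thm:embed} and \ref{thm:main}.

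\section{Elekes--Szab\'o without stability}\label{sec:second}

We prove Theorem \ref{thm:second}. An infinite abelian group contains $\mathbb Z$ or arbitrarily large finite subgroups, so (a) and (b) are incompatible.

\begin{ass}
In this section $\mathcal N,X,Y,Z,F$ are as in Theorem \ref{thm:second}, $D\geq1$ bounds the three VC-densities, and $F$ has no power saving. We write $y\cdot z=x$ for $F(x,y,z)$.
\end{ass}

The proof uses no incidence bound. We divide the three coordinates into small classes compatible with $F$, and show that points of one class differ by symmetries of $F$ that can be iterated. The use of VC-theory to obtain almost periods is borrowed from additive combinatorics, see \cite{AFZ}.

\subsection{Coarse dimension}

Distality, or the order, is needed only for the following property.
\begin{enumerate}
\item[(S)] There are a formula $\psi(x;c)$ and $\kappa>0$ such that for every finite $A\subseteq X$ and $r\geq2$ there is a set of at most $r$ parameters over which each $\psi$-type has $O(|A|r^{-\kappa}+1)$ realizations in $A$.
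\end{enumerate}
With an order, cut $A$ into intervals. In the distal case, apply the cutting lemma \cite[Theorem 3.2]{CGS} to the formula $x=b$ with $b\in A$. It covers $X$ by polynomially many (in $r$) uniformly definable sets, each crossed by at most $|A|/r$ of the singletons.

We pass to a countable language $L$ in which $F$ and $\psi$ are definable without parameters. Choose $A_i,B_i,C_i$ of size at most $n_i\to\infty$ spanning at least $n_i^{2-1/i}$ triples of $F$, and take a non-principal ultraproduct. An internal set $S$ has coarse dimension $\cdim S=\operatorname{st}(\log|S|/\log n)$, where $n=(n_i)$.

\begin{fact}[{\cite{H13}, \cite[Section 2]{BB}}]
The ultraproduct has an $\aleph_1$-saturated expansion in a countable language, with sorts for pseudofinite sets of tuples, names for $\prod A_i,\prod B_i,\prod C_i$, and Skolem functions, such that the following holds. For a finite tuple $u$ and a countable set $E$, let $\cdim(u/E)$ be the infimum of $\cdim S$ over $E$-definable $S\ni u$. Then:
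\begin{enumerate}
\item $\cdim(u/E)$ depends only on $\tp(uE)$;
\item $\cdim(uv/E)=\cdim(u/Ev)+\cdim(v/E)$;
\item every partial type over $E$, closed under conjunction, has a realization $u$ with $\cdim(u/E)$ equal to the infimum of the dimensions of its formulas.
\end{enumerate}
\end{fact}

Types and $\dcl$ are taken in this expansion. By (3), for countable $E'\supseteq E$ the type $\tp(u/E)$ has a realization $u'$ with $\cdim(u'/E')=\cdim(u/E)$. We call $u'$ \emph{generic over $E'$}. Fix a triple $(x,y,z)\in F$ in the pseudofinite grid with $\cdim(xyz)=2$. Since $F$ is Latin, each coordinate has dimension $1$ and each pair has dimension $2$.

\subsection{Small compatible classes}

Fix a small $a>0$. Put $a_0=1/(2D)$ and $a_k=a$ for $k\geq1$. For $u\in\{x,y,z\}$ and a countable set $E$, let $E_0(u)=E$. Let $E_{k+1}(u)$ consist of $E_k(u)$ and all the internal sets
\[ \{c\in S:\varphi(u;c)\},\qquad\varphi\in L,\quad S\in\dcl(E_k(u)),\quad\cdim S\leq a_k. \]
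Thus $E_k(u)\subseteq\dcl(Eu)$, and $E_k(u)$ increases with $E$. Over $x$, an $L$-formula in $z$ can be rewritten as an $L$-formula in $y$, and conversely. By induction on $k$,
\begin{equation}\label{eq:inter}
\dcl\bigl((Ex)_k(y)\bigr)=\dcl\bigl((Ex)_k(z)\bigr).
\end{equation}
The same holds after permuting the coordinates.

\begin{prop}\label{prop:cong}
There are a countable $E$ with $\cdim(xyz/E)=2$, an integer $k\geq1$ and $0<\eta\leq Da$ with the following property. If $C=E_k(x)\cup E_k(y)\cup E_k(z)$ and $u,v$ are two different coordinates of $(x,y,z)$, then
\[ \cdim(u/E_k(u))=\cdim(u/Cv)=\eta. \]
\end{prop}

\begin{proof}
Call $E$ \emph{free} if $\cdim(xyz/E)=2$. Suppose that $E$ is free and that $E'\supseteq E$ satisfies $\cdim(u/E')=1$. Then $\tp(E'/Eu)$ has a free realization, obtained by making a second coordinate generic over $E'u$.

We can therefore build an increasing chain of free sets as follows. Treat each pair $(u,k)$ infinitely often. At stage $j$, extend the current set so that $\cdim(u/E'_k(u))$ comes within $1/j$ of its infimum over all countable extensions $E'$ with $\cdim(u/E')=1$. The union $E$ is free, and for all $u$ and $k$,
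\begin{equation}\label{eq:opt}
\cdim(u/E'_k(u))=\cdim(u/E_k(u))\quad\text{if }E'\supseteq E\text{ and }\cdim(u/E')=1.
\end{equation}

Apply \eqref{eq:opt} with $E'=Ex$ to $y$ and to $z$, and use \eqref{eq:inter}. This gives $\cdim(y/E_k(y))=\cdim(z/E_k(z))$. By symmetry, $\eta_k=\cdim(u/E_k(u))$ is the same for all three coordinates. Moreover $E_k(x)$, $E_k(y)$, $E_k(z)$ and $x$ all lie in $\dcl((Ex)_k(y))$. So $\cdim(y/Cx)=\eta_k$, and similarly for the other pairs.

It remains to choose $k$. Finitely many of the sets added at step $k+1$ are determined by one $\varphi$-type over a set of dimension at most $a_k$, so they have dimension at most $Da_k$ over $E_k(u)$. Hence $\eta_{k+1}\geq\eta_k-Da_k$, and in particular $\eta_1\geq1/2$. On the other hand, (S) applied to the $E_k(x)$-definable pseudofinite sets containing $x$ gives $\eta_{k+1}\leq\max(\eta_k-\kappa a_k,0)$. Take the last $k$ with $\eta_k>0$.
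\end{proof}

\begin{lem}\label{lem:indist}
For every finite set $\Theta$ of $L$-formulas there is $\rho>0$, independent of $a$ and $E$, with the following property. Suppose that $u,u'$ both realize $\tp(y/C)$, or both realize $\tp(z/C)$. If $\cdim(u/c)$ and $\cdim(u'/c)$ exceed $1-\rho$, then $\theta(u;c)\leftrightarrow\theta(u';c)$ for all $\theta\in\Theta$ of the appropriate sorts.
\end{lem}

\begin{proof}
Consider $y$ and a single $\theta$. The family defined by $\theta$ has finite VC-dimension. By Haussler's packing lemma \cite{Hau}, there are $\rho>0$ and $S\in\dcl(\emptyset)$ with $\cdim S\leq a_0$ such that every $\theta(\cdot\,;c)$ agrees with some $\theta(\cdot\,;c^*)$, $c^*\in S$, on all but $n^{1-\rho}$ points of $\prod B_i$. We can take $c^*\in\dcl(c)$. Then $u$ and $u'$ avoid the exceptional set. They agree on $\theta(\cdot\,;c^*)$, because $\{c'\in S:\theta(y;c')\}\in E_1(y)\subseteq C$.
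\end{proof}

\subsection{The configuration}

Fix $r,N\in\mathbb N$. The next subsection applies Lemma \ref{lem:indist} to a finite set $\Theta$ of formulas that depends only on $F$, $r$ and $N$. Take the corresponding $\rho$, choose $a$ with $(5r+1)Da<\rho$, and apply Proposition \ref{prop:cong}.

Let $z^*$ realize $\tp(z/Cy)$ generically over $Cxy$. Then $\cdim(xyz^*/C)=3\eta$, so $\cdim(y/Cxz^*)\geq\eta>0$. Choose distinct realizations $y_0,\dots,y_r$ of $\tp(y/Cxz^*)$, and define $z_i$ and $x_i$ by
\[ y_i\cdot z_i=x,\qquad y_i\cdot z^*=x_i. \]
All the triples $(x,y_i,z_i)$ and $(x_i,y_i,z^*)$ realize $\tp(xyz/C)$. In particular $E_k(y)\subseteq\dcl(Ey_i)$, and so $\cdim(y_j/Ey_i)\leq\eta$. The same bound holds among the $x_i$, and among the $z_i$ and $z^*$.

Let $\bar z'$ realize $\tp(\bar z/E\bar y)$, and then let $\bar y'$ realize $\tp(\bar y/E\bar z)$, each generically over everything chosen before it. Each of these tuples has dimension at most $1+r\eta$ over $E$, and at least $1-r\eta$ over the earlier elements. By additivity, adjoining one of them to a base consisting of $E$ and earlier elements lowers the dimension of an earlier element by at most $2r\eta$. Since two coordinates of any of our triples have dimension $2$ over $E$, the quantities
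\begin{equation}\label{eq:far}
\begin{gathered}
\cdim(y_i/\bar zz^*\bar y'\bar z'),\qquad\cdim(y_i/\bar x\bar y'\bar z'),\\
\cdim(z_i/\bar y\bar y'\bar z'),\qquad\cdim(z^*/\bar y\bar y'\bar z')
\end{gathered}
\end{equation}
are all at least $1-(5r+1)\eta>1-\rho$.

\subsection{Finding the group}

For $1\leq i\leq r$ define partial injections $\sigma_i$ of $Y$ and $\tau_i$ of $Z$ by
\[ u\cdot z_0'=\sigma_i(u)\cdot z_i',\qquad y_0'\cdot v=y_i'\cdot\tau_i(v). \]
They are $L$-definable over $\bar y'\bar z'$, and $\sigma_iy_0=y_i$, $\tau_iz_0=z_i$. A formula involving partial maps is understood to assert that its terms are defined.

\begin{claim}\label{cl:transfer}
Let $\theta(u)$ be an $L$-formula with parameters in $\bar zz^*\bar y'\bar z'$. If $\theta(y_0)$ holds, then $\theta(wy_0)$ holds for every word $w$ of length at most $N$ in the $\sigma_i^{\pm1}$, provided the formulas $\theta(wu)$ belong to $\Theta$. The same is true of $z_0$ and the $\tau_i^{\pm1}$, with parameters in $\bar y\bar y'\bar z'$.
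\end{claim}

\begin{proof}
Use induction on $w$, together with Lemma \ref{lem:indist} and \eqref{eq:far}. If $\theta(wu)$ holds at $y_0$, then it holds at $y_i$, which gives $\theta(w\sigma_iy_0)$. Also $\theta(w\sigma_i^{-1}u)$ holds at $y_i$, and hence at $y_0$.
\end{proof}

Let $I_i(u,v)$ be the formula $u\cdot v=\sigma_i(u)\cdot\tau_i(v)$. It holds at $(y_0,z_0)$. Applying Claim \ref{cl:transfer} in $u$ and then in $v$, we get
\begin{equation}\label{eq:nucleus}
I_i(wy_0,w'z_0)
\end{equation}
for all words $w$ in the $\sigma_j^{\pm1}$ and $w'$ in the $\tau_j^{\pm1}$ of length at most $N$.

\begin{claim}
$\sigma_i\sigma_jy_0=\sigma_j\sigma_iy_0$ for all $i,j$.
\end{claim}

\begin{proof}
From $I_j(y_0,z_0)$, Lemma \ref{lem:indist} gives first $I_j(y_0,z^*)$ and then $I_j(y_i,z^*)$. With $v=\tau_jz^*$, these say that
\[ y_j\cdot v=x_0,\qquad\sigma_j(y_i)\cdot v=x_i. \]
Define a partial map $\lambda_i$ over $\bar x$ by letting $\lambda_i(u)=u'$ if $u\cdot v'=x_0$ and $u'\cdot v'=x_i$ for some $v'$. The witness $z^*$ shows that $\lambda_iy_0=y_i=\sigma_iy_0$. By Lemma \ref{lem:indist}, also $\lambda_iy_j=\sigma_iy_j$. The witness $v$ shows that $\lambda_iy_j=\sigma_jy_i$. Hence $\sigma_iy_j=\sigma_jy_i$.
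\end{proof}

By Claim \ref{cl:transfer}, the $\sigma_i$ commute at every $wy_0$ with $w$ of length at most $N$. So $wy_0$ depends only on the image $m\in\mathbb Z^r$ of $w$. Call this point $\beta(m)$, and put
\[ \alpha(m)=\beta(m)\cdot z_0,\qquad\gamma(m)=\tau_1^{m_1}\cdots\tau_r^{m_r}z_0. \]
Removing the letters $\tau_i^{\pm1}$ one at a time by means of \eqref{eq:nucleus}, we obtain
\begin{equation}\label{eq:table}
\beta(m)\cdot\gamma(m')=\alpha(m-m')
\end{equation}
whenever $\|m\|_1,\|m'\|_1\leq N/2$. The values of $\beta$ at the basis vectors are the distinct points $y_1,\dots,y_r$.

As $r$ and $N$ were arbitrary, compactness gives maps $\alpha,\beta,\gamma$ on $\Gamma=\bigoplus_{\mathbb N}\mathbb Z$, with values in an elementary extension of $\mathcal N$, such that \eqref{eq:table} always holds and $\beta$ has infinite image. Because $F$ is Latin, the equalities
\[ \beta(m)=\beta(m'),\qquad\alpha(m)=\alpha(m'),\qquad\gamma(-m)=\gamma(-m') \]
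are equivalent. By \eqref{eq:table}, the first implies $\alpha(m-t)=\alpha(m'-t)$ for every $t\in\Gamma$. So they all express that $m-m'$ lies in one subgroup $K\leq\Gamma$, of infinite index. The induced maps on $\Gamma/K$ are injective, and $F$ contains the table of $\Gamma/K$. This proves Theorem \ref{thm:second}. \qed

\begin{thebibliography}{99}

\bibitem{AFZ} N. Alon, J. Fox, Y. Zhao, \emph{Efficient arithmetic regularity and removal lemmas for induced bipartite patterns}, Discrete Anal. (2019).

\bibitem{ADHMS} M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson, S. Starchenko, \emph{Vapnik--Chervonenkis density in some theories without the independence property, I}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{BS} J. Baldwin, S. Shelah, \emph{Randomness and semigenericity}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem{BCSTT} A. Basit, A. Chernikov, S. Starchenko, T. Tao, C.-M. Tran, \emph{Zarankiewicz's problem for semilinear hypergraphs}, Forum Math. Sigma 9 (2021).

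\bibitem{BB} M. Bays, E. Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem{Bukh} B. Bukh, \emph{Random algebraic construction of extremal graphs}, Bull. Lond. Math. Soc. 47 (2015).

\bibitem{BC} B. Bukh, D. Conlon, \emph{Rational exponents in extremal graph theory}, J. Eur. Math. Soc. 20 (2018).

\bibitem{CGS} A. Chernikov, D. Galvin, S. Starchenko, \emph{Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. 26 (2020).

\bibitem{CPS} A. Chernikov, Y. Peterzil, S. Starchenko, \emph{Model-theoretic Elekes--Szab\'o for stable and o-minimal hypergraphs}, Duke Math. J. 173 (2024).

\bibitem{CS} A. Chernikov, S. Starchenko, \emph{Model-theoretic Elekes--Szab\'o in the strongly minimal case}, J. Math. Log. 21 (2021).

\bibitem{CS26} A. Chernikov, S. Starchenko, \emph{Combinatorics in one-based and related structures}, arXiv:2606.08740.

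\bibitem{ES} G. Elekes, E. Szab\'o, \emph{How to find groups? (and how to use them in Erd\H{o}s geometry?)}, Combinatorica 32 (2012).

\bibitem{Hau} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A 69 (1995).

\bibitem{H92} E. Hrushovski, \emph{Unimodular minimal structures}, J. London Math. Soc. 46 (1992).

\bibitem{H93} E. Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993).

\bibitem{H13} E. Hrushovski, \emph{On pseudo-finite dimensions}, Notre Dame J. Form. Log. 54 (2013).

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954).

\bibitem{RSZ} O. Raz, M. Sharir, F. de Zeeuw, \emph{Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited}, Duke Math. J. 165 (2016).

\end{thebibliography}

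\end{document}
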